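\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ind}{\int_{\D}}
\newcommand{\ing}{\int_{\T\times\D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Lieb's inequality on Bergman spaces]
{Lieb's inequality and localization operators\\ on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lieb's inequality gives the sharp $L^p$ bound for the short-time Fourier
transform over all signals and all windows. Its analog for the M\"obius
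group acting on the weighted Bergman space $A^2_\alpha$ was known when the
window is a reproducing kernel or $p$ is an even integer. We prove it for
arbitrary windows, and find all cases of equality, for every real $p>2$ when
$\alpha\ge6$, every real $p\ge3$ when $\alpha\ge0$, and every real $p\ge4$
when $\alpha>-1$. This gives the best constant in the norm estimate for
localization operators with arbitrary windows and, for $\alpha\ge6$, a Wehrl
entropy inequality for two arbitrary vectors. For symbols on the disc, the
norm estimate holds for all $\alpha\ge0$ and all exponents.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about localization operators is how large their norm can
be for a symbol of given size, and which windows make it largest. In
time-frequency analysis the answer comes from an inequality of Lieb
\cite{Li}. In terms of the Weyl operators $W^\beta_z$ on the Fock space
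$F^2_\beta$, it states that
\begin{equation}\label{lieb}
\frac\beta\pi\int_\C|\langle g,W^\beta_z\psi\rangle|^p\,dA(z)
\le\frac2p\,\|g\|^p\|\psi\|^p,\qquad p\ge2,
\end{equation}
where $dA$ is area measure. Both the signal $g$ and the window $\psi$ are
arbitrary here. This paper is about the corresponding inequality on the
unit disc $\D$.

For $\alpha>-1$ let $A^2_\alpha$ be the Hilbert space of analytic functions
on $\D$ with norm
$$\|g\|^2=(\alpha+1)\ind|g(z)|^2(1-|z|^2)^{\alpha+2}\,d\lambda(z),
\qquad d\lambda(z)=\frac{dA(z)}{\pi(1-|z|^2)^2}.$$
We identify the M\"obius group with $\T\times\D$, where $\T$ is the unit
circle. Its Haar measure is $dH=\frac{d\theta}{2\pi}\,d\lambda$, and it acts
on $A^2_\alpha$ through the unitary operators $\psi\mapsto U_z\psi_\theta$,
where
$$\psi_\theta(\zeta)=\psi(e^{i\theta}\zeta),\qquad
U_z\psi(\zeta)=\psi\Big(\frac{\zeta-z}{1-\bar z\zeta}\Big)
\frac{(1-|z|^2)^{(\alpha+2)/2}}{(1-\bar z\zeta)^{\alpha+2}}.$$
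The following operators were introduced by Ma, Yan, Zheng and Zhu
\cite{MYZZ}.

\begin{defn}
The localization operator with windows $\phi,\psi\in A^2_\alpha$ and symbol
$f$ on $\T\times\D$ is given by
$$\langle\mathbf L_f^{\phi,\psi,\alpha}g,h\rangle=(\alpha+1)\ing
f(e^{i\theta},z)\langle g,U_z\phi_\theta\rangle
\langle U_z\psi_\theta,h\rangle\,dH,\qquad g,h\in A^2_\alpha.$$
\end{defn}

Our main result is the analog of \eqref{lieb} for $A^2_\alpha$.

\begin{thm}\label{thma}
Let $2<p<\infty$, and suppose that one of the following holds:
$${\rm(a)}\ \ \alpha\ge6;\qquad{\rm(b)}\ \ \alpha\ge0\text{ and }p\ge3;
\qquad{\rm(c)}\ \ \alpha>-1\text{ and }p\ge4.$$
Then for all $g,\psi\in A^2_\alpha$ we have
\begin{equation}\label{main}
\ing|\langle g,U_z\psi_\theta\rangle|^p\,dH
\le\frac{2}{(\alpha+2)p-2}\,\|g\|^p\|\psi\|^p.
\end{equation}
For nonzero $g$ and $\psi$, equality holds if and only if each of them is a
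constant multiple of a reproducing kernel.
\end{thm}

For $p=2$, \eqref{main} is an identity \cite[Theorem 3.4]{MYZZ}. For
$\psi=1$ it is a contractive inclusion between Bergman spaces, conjectured
by Lieb and Solovej \cite{LS} and proved by Kulikov \cite{Ku}; see also
Frank \cite{Fr}. For even integers $p$ it follows from a standard argument
with tensor powers; see \cite{Bu,LS} for $\psi=1$ and \cite{HZ} for other
Hermitian groups. We know of no earlier sharp result for a general window
and a non-even exponent. Kulikov's proof uses the analyticity of the
transform, which is lost for other windows. Lieb's proof uses the sharp
Hausdorff--Young and Young inequalities, whose extremal functions are
Gaussians. Abreu and Speckbacher \cite{AS} point out this difficulty for the
closely related wavelet transform.

The spaces $A^2_\alpha$ with $\alpha=0,1,2,\dots$ and their complex
conjugates carry the discrete series of $SL(2,\R)$. Thus Theorem~\ref{thma}
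gives the sharp $L^p$ bound for all matrix coefficients of every discrete
series representation when $p\ge3$, and of all but finitely many of these
representations for every $p\ge2$.

Our second result is the sharp norm estimate for localization operators. We
write $s'$ for the exponent conjugate to $s$.

\begin{thm}\label{thmb}
Let $1<s<\infty$ and $f\in L^s(\T\times\D,dH)$. Suppose that one of the
following holds:
\begin{enumerate}
\item[(a)] $\alpha\ge6$;
\item[(b)] $\alpha\ge0$ and $s\le3$;
\item[(c)] $\alpha>-1$ and $s\le2$;
\item[(d)] $\alpha\ge0$ and $f(e^{i\theta},z)=f(z)$ does not depend on
$\theta$.
\end{enumerate}
Then for all unit vectors $\phi,\psi\in A^2_\alpha$ we have
\begin{equation}\label{norm}
\|\mathbf L_f^{\phi,\psi,\alpha}\|
\le\frac{\alpha+1}{\big((\alpha+2)s'-1\big)^{1/s'}}\,\|f\|_s.
\end{equation}
Equality holds for $\phi=\psi=1$ and $f=(1-|z|^2)^{(\alpha+2)/(s-1)}$. If
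equality holds and $f\ne0$, then $\phi$ and $\psi$ are constant multiples of
reproducing kernels.
\end{thm}

When $\phi=\psi=1$, the operator $\mathbf L_f^{\phi,\psi,\alpha}$ is a
Toeplitz operator. Sharp norm estimates in that case are due to Ramos and
Tilli \cite{RT} and to Nicola and Tilli \cite{NT}, and the sharp estimates
in \cite{MYZZ} also concern this window. Theorem~\ref{thmb} says that, for
symbols of given $L^s$ norm, no other pair of windows does better.

Letting $p\to2$ in Theorem~\ref{thma} leads to an entropy inequality. For
$\psi=1$ it is the Wehrl inequality for $SU(1,1)$; see \cite{LS,Ku}.

\begin{cor}\label{corc}
If $\alpha\ge6$ and $g,\psi$ are unit vectors in $A^2_\alpha$, then
$$-(\alpha+1)\ing|\langle g,U_z\psi_\theta\rangle|^2
\log|\langle g,U_z\psi_\theta\rangle|^2\,dH\ge\frac{\alpha+2}{\alpha+1},$$
with equality if and only if $g$ and $\psi$ are constant multiples of
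reproducing kernels.
\end{cor}

We expect \eqref{main} to hold for all $\alpha>-1$ and $p>2$. We have not
proved it for $0\le\alpha<6$, $2<p<3$, or for $-1<\alpha<0$, $2<p<4$.

The proof starts from H\"older's inequality between even exponents. This
loses a constant factor, so it proves \eqref{main} unless $(g,\psi)$ is
nearly extremal for $p=4$. In Section~3 we show, with constants independent
of $\alpha$, that such a pair is close to a pair of reproducing kernels. The
main point is that $\psi\otimes\psi$ cannot concentrate on any irreducible
component of $A^2_\alpha\otimes A^2_\alpha$ except the first. In Section~4
we treat these pairs by using the fact that
$\langle U_z\psi_\theta,g\rangle$ is analytic in $e^{i\theta}$ for every
window. The Hardy--Stein identity splits the integral into a main term,
to which Kulikov's theorem applies without loss, and a positive remainder,
which is small enough to be interpolated.

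\section{Reproducing kernels as windows}

From now on we write
$$k=\alpha+2>1,\qquad H_k=A^2_\alpha,\qquad q=\frac p2,\qquad
c=\frac{2k}{2k+1}.$$
The functions $e_j(\zeta)=\sqrt{(k)_j/j!}\,\zeta^j$, where
$(k)_j=k(k+1)\cdots(k+j-1)$, form an orthonormal basis of $H_k$. By a
\emph{kernel} we mean a unit vector that is a multiple of some $U_z1$. For
unit vectors $g,\psi\in H_k$ and $q\ge1$ put
\begin{align*}
N_q(g,\psi)&=(kq-1)\ing|\langle g,U_z\psi_\theta\rangle|^{2q}\,dH,\\
n_q(g)&=N_q(g,1)=(kq-1)\ind\big(|g(z)|^2(1-|z|^2)^k\big)^q\,d\lambda(z).
\end{align*}
We have $N_1=1$ by \cite[Theorem 3.4]{MYZZ}. Since the M\"obius group is
unimodular, $N_q$ is symmetric in $g$ and $\psi$, and it does not change when
the group acts on either vector. In particular $N_q=1$ for any two kernels.
Theorem~\ref{thma} is therefore the following assertion, for the stated
values of $k$ and $q$:
$$P(k,q):\qquad N_q(g,\psi)<1\ \text{ unless both $g$ and $\psi$ are
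kernels}.$$

For a unit vector $\psi$ let
$$T=T(\psi)=\max_{z\in\D}|\psi(z)|^2(1-|z|^2)^k
=\max_{z\in\D}|\langle\psi,U_z1\rangle|^2,\qquad\eps=\eps(\psi)=1-T.$$
Then $\eps=0$ exactly when $\psi$ is a kernel. We call $\psi$
\emph{centered} if the maximum is attained at $0$. In this case
$|\psi(0)|^2=T$ and $\psi'(0)=0$. If the maximum is attained at $a$, then
$U_a^{-1}\psi$ is centered.

The following result is \cite[Theorem 2.1]{Ku}.

\begin{thm}[Kulikov]\label{kul}
Let $\psi$ be a unit vector in $H_k$ and
$\mu(t)=\lambda(\{z:|\psi(z)|^2(1-|z|^2)^k>t\})$. Then $t^{1/k}(\mu(t)+1)$
is non-increasing on $(0,T)$.
\end{thm}

\begin{lem}\label{moments}
Let $\psi$ be a unit vector in $H_k$, and write $n_q=n_q(\psi)$.
\begin{enumerate}
\item[(a)] If $q>1$, then $n_q\le1$, with equality only if $\psi$ is a
kernel.
\item[(b)] The function $(1-n_q)/(q(q-1))$ is non-increasing on
$(1,\infty)$.
\item[(c)] We have $n_2\le1-\eps^2$ and
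$0\le n_3-T^3\le\frac32(n_2-T^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{kul} there is a positive measure $\omega$ on $(0,T]$ such
that $t^{1/k}(\mu(t)+1)=T^{1/k}+\omega((t,T])$ for almost every
$t\in(0,T)$. We insert this in $n_q=(kq-1)q\int_0^Tt^{q-1}\mu(t)\,dt$ and use
Tonelli's theorem. With $d\nu(t)=kt^{1-1/k}\,d\omega(t)$, the result is
$$n_q=T^q+q\int_{(0,T]}t^{q-1}\,d\nu(t),\qquad q\ge1.$$
The case $q=1$ shows that $\nu$ has mass $\eps$. Hence
$n_2\le T^2+2T\eps=1-\eps^2$, and the rest of (c) follows from $t^2\le t$.
Moreover,
$$\frac{1-n_q}{q(q-1)}=\int_T^1\int_T^tx^{q-2}\,dx\,dt
+\int_{(0,T]}\int_t^Tx^{q-2}\,dx\,d\nu(t),$$
which gives (a) and (b).
\end{proof}

We also need a lower bound for $1-n_2$ that is linear in $\eps$. Stability
estimates of this order are known for general convex functionals; see
\cite{FNT} for the Fock space and \cite{GKMR} for Bergman spaces. Here the
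value of the constant matters. We obtain it by refining Burbea's
Cauchy--Schwarz argument \cite{Bu}.

\begin{lem}\label{stab}
Every unit vector $\psi\in H_k$ satisfies $1-n_2(\psi)\ge cT\eps$.
\end{lem}

\begin{proof}
We may assume that $\psi=\sum\psi_je_j$ is centered, so that $|\psi_0|^2=T$
and $\psi_1=0$. We have
\begin{equation}\label{square}
n_2(\psi)=\|\psi^2\|^2_{H_{2k}}
=\sum_{m=0}^\infty\Big|\sum_{j=0}^m\sqrt{p_m(j)}\,\psi_j\psi_{m-j}\Big|^2,
\quad p_m(j)=\binom mj\frac{(k)_j(k)_{m-j}}{(2k)_m},
\end{equation}
and $\sum_jp_m(j)=1$. Let $r=(k+1)/(2k+1)>1/2$. For $m\ge2$,
$$\frac{2p_m(0)}{r}+\sum_{j=2}^{m-2}p_m(j)\le1.$$
Indeed, this is an equality for $m=2$. For $m\ge3$ it follows from
$p_m(1)/p_m(0)=mk/(k+m-1)\ge1$, which gives
$2p_m(0)/r\le2p_m(0)+2p_m(1)$. By the Cauchy--Schwarz inequality, the term
of index $m\ge2$ in \eqref{square} is therefore at most
$$2rT|\psi_m|^2+\sum_{j=2}^{m-2}|\psi_j\psi_{m-j}|^2.$$
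Summing over $m$, we get $n_2(\psi)\le T^2+2rT\eps+\eps^2=1-cT\eps$.
\end{proof}

\section{Orthogonality relations for tensor products}

In this section we compute $N_2$ and describe the pairs for which it is
large. We use the classical decomposition of a tensor product of Bergman
spaces; see \cite{Re,PZ}. Regard $H_k\otimes H_{k'}$ as a space of functions
of $(\zeta_1,\zeta_2)\in\D^2$, with the group acting in both variables. Then
\begin{equation}\label{CG}
H_k\otimes H_{k'}=\bigoplus_{l=0}^\infty J_lH_{k+k'+2l}.
\end{equation}
Here $J_l$ is an isometry, $(U_z\otimes U_z)J_l=J_lU_z$, and $J_le_j$ is a
homogeneous polynomial of degree $l+j$. The vector $J_le_0$ is a multiple of
$(\zeta_1-\zeta_2)^l$, and $J_0^*$ is restriction to the diagonal. If
$k=k'$, then $J_le_1$ is a multiple of
$(\zeta_1-\zeta_2)^l(\zeta_1+\zeta_2)$, and the summands with odd $l$ consist
of antisymmetric functions. The summands in \eqref{CG} are inequivalent
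irreducible square-integrable projective representations with the same
multiplier. By Schur's orthogonality relations, matrix coefficients of
different summands are orthogonal in $L^2(dH)$.

For $k=k'$ and a unit vector $\psi\in H_k$ put
$$a_l(\psi)=\|J_l^*(\psi\otimes\psi)\|^2,\qquad
\gamma_l=\frac{2k-1}{2k+2l-1}.$$
Then $\sum_la_l(\psi)=1$, $a_0(\psi)=n_2(\psi)$, and $a_l(\psi)=0$ for odd
$l$. The next lemma is the usual tensor power argument.

\begin{lem}\label{tensor}
Let $g$ and $\psi$ be unit vectors in $H_k$.
\begin{enumerate}
\item[(a)] $N_2(g,\psi)=\sum_l\gamma_l\,a_l(g)\,a_l(\psi)$.
\item[(b)] $N_m(g,\psi)\le n_m(g)n_m(\psi)+(1-n_m(g))(1-n_m(\psi))\le1$ for
$m=2,3$.
\item[(c)] If $q>2$ and $P(2k+2l,q/2)$ holds for all $l\ge0$, then $P(k,q)$
holds.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F=\langle U_z\psi_\theta,g\rangle$. By \eqref{CG},
$$F^2=\sum_lF_l,\qquad F_l=e^{il\theta}\big\langle
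U_z\big(J_l^*(\psi\otimes\psi)\big)_\theta,\,J_l^*(g\otimes g)
\big\rangle_{H_{2k+2l}}.$$
The $F_l$ are orthogonal and $\|F_l\|_2^2=a_l(g)a_l(\psi)/(2k+2l-1)$. This
proves (a), and (b) for $m=2$.

Applying \eqref{CG} twice, we see that $H_k^{\otimes3}$ is the sum of one
copy of $H_{3k}$ and finitely many copies of each $H_{3k+2l}$, $l\ge1$. Let
$A_l(\psi)$ be the squared norm of the projection of $\psi^{\otimes3}$ onto
the sum of the copies of $H_{3k+2l}$. Then $A_0(\psi)=n_3(\psi)$ and
$\sum_lA_l(\psi)=1$. By the triangle and Cauchy--Schwarz inequalities, the
corresponding part of $F^3$ has squared $L^2$ norm at most
$A_l(g)A_l(\psi)/(3k+2l-1)$. These parts are orthogonal, and (b) follows for
$m=3$.

Under the hypothesis of (c),
$$\|F^2\|_q\le\sum_l\|F_l\|_q
\le\sum_l\frac{\sqrt{a_l(g)a_l(\psi)}}{((k+l)q-1)^{1/q}}
\le\frac1{(kq-1)^{1/q}}.$$
Equality forces $a_0(g)=a_0(\psi)=1$, and then $g$ and $\psi$ are kernels by
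Lemma~\ref{moments}(a).
\end{proof}

For large $k$ many of the numbers $\gamma_l$ are close to $1$. So part (a)
alone does not prevent $N_2$ from being large through a single term with
$l>0$. The following lemma excludes this.

\begin{lem}\label{anti}
Let $k\ge2$, let $\psi$ be a unit vector in $H_k$, and let $l\ge1$. Then
$$\gamma_l\,a_l(\psi)\le4\sum_{i<l}\gamma_i\,a_i(\psi).$$
In particular, $a_l(\psi)\le4/(4+\gamma_l)$.
\end{lem}

\begin{proof}
We may assume that $l$ is even. Put
$$y_i=\frac{a_i(\psi)}{2k+2i-1},\qquad x=\sum_{i<l}y_i,\qquad y=y_l,\qquad
\sigma=\frac{l(l+2k-1)}4,$$
and suppose that $y>4x$.

Let $E_m\subset H_k\otimes H_k$ be the space of homogeneous polynomials of
degree $m$. It has the orthonormal basis $\xi_{i,m}=J_ie_{m-i}$,
$0\le i\le m$. Let $u_j(z)=\langle\psi,U_ze_j\rangle$ and
$$X_m(z)=\sum_{j=0}^mu_j(z)\,u_{m-j}(z)\,e_j\otimes e_{m-j}\in E_m.$$
Then $\langle X_m(z),\xi_{i,m}\rangle=\langle\psi\otimes\psi,(U_z\otimes
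U_z)\xi_{i,m}\rangle$. Rotations act on $E_m$ by scalars, so the
orthogonality relations show that these functions are orthogonal in
$L^2(d\lambda)$, with squared norms $y_i$. Hence every Hermitian form $Q$ on
$E_m$ satisfies
\begin{equation}\label{avg}
\ind Q(X_m(z))\,d\lambda(z)=\sum_{i=0}^my_i\,Q(\xi_{i,m}).
\end{equation}

Let $\partial_1$ and $\partial_2$ be the derivatives in $\zeta_1$ and
$\zeta_2$, and consider the form
$Q(X)={\rm Re}\,\langle\partial_1X,\partial_2X\rangle$ on $E_l$. We have
$e_j'=\sqrt{b_j}\,e_{j-1}$ with $b_j=j(j+k-1)$. Therefore
$$Q(X_l)={\rm Re}\sum_{j=1}^l\sqrt{b_jb_{l+1-j}}\;
u_ju_{l-j}\,\overline{u_{j-1}u_{l+1-j}}.$$
We take absolute values and regroup the four factors as $u_{j-1}u_{l-j}$ and
$u_ju_{l+1-j}$. This gives
$|Q(X_l)|\le\|X_{l-1}\|\,\|\partial_1\partial_2X_{l+1}\|$. Since
$\ind\|X_{l-1}\|^2d\lambda=x$ by \eqref{avg}, we obtain
\begin{equation}\label{regroup}
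-\ind Q(X_l)\,d\lambda\le
\Big(x\ind\|\partial_1\partial_2X_{l+1}\|^2\,d\lambda\Big)^{1/2}.
\end{equation}

We first estimate the left side. For
$X=\sum_jt_j\,e_j\otimes e_{l-j}$, the Cauchy--Schwarz inequality gives
$$4Q(X)\le\|(\partial_1+\partial_2)X\|^2
\le(l+2k-1)\sum_{j=1}^l\big(j|t_j|^2+(l+1-j)|t_{j-1}|^2\big)
=4\sigma\|X\|^2.$$
The vector $\xi_{l,l}$ is a multiple of $(\zeta_1-\zeta_2)^l$, so
$Q(\xi_{l,l})=-\|\partial_1\xi_{l,l}\|^2$. By the Chu--Vandermonde identity,
$\|(\zeta_1-\zeta_2)^l\|^2=l!\,(2k+l-1)_l/(k)_l^2$. It follows that
\begin{align*}
\|\partial_1\xi_{l,l}\|^2
&=\frac{l^2\|(\zeta_1-\zeta_2)^{l-1}\|^2}{\|(\zeta_1-\zeta_2)^l\|^2}
=\frac{l(l+2k-2)(2l+2k-2)}{4(2l+2k-3)}\\
&=\sigma\Big(1-\frac{l-1}{(l+2k-1)(2l+2k-3)}\Big)\ge\frac{20}{21}\,\sigma.
\end{align*}
The last step uses $k\ge2$ and $(l+3)(2l+1)-21(l-1)=2(l-3)(l-4)\ge0$. By
\eqref{avg}, the left side of \eqref{regroup} is at least
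$\sigma(\frac{20}{21}y-x)$.

Next we estimate the right side. The squared norm of
$\partial_1\partial_2$ on $E_{l+1}$ is
$$\max_jb_jb_{l+1-j}=\frac{l(l+2)(l+2k-2)(l+2k)}{16}
\le\Big(1+\frac2l\Big)\sigma^2.$$
Since $y_{l+1}=0$, \eqref{avg} shows for $l\ge4$ that
\begin{equation}\label{three}
\ind\|\partial_1\partial_2X_{l+1}\|^2\,d\lambda\le\tfrac32\sigma^2(x+y).
\end{equation}
If $l=2$, then $\xi_{2,3}$ is a multiple of
$\zeta_1^3+\zeta_2^3-\zeta_1^2\zeta_2-\zeta_1\zeta_2^2$. The first two
monomials are annihilated by $\partial_1\partial_2$. They carry at least
half of the squared norm, because
$\|\zeta_1^3\|^2/\|\zeta_1^2\zeta_2\|^2=3k/(k+2)\ge1$. So the integral in
\eqref{three} is at most $\sigma^2(2x+y)$, and \eqref{three} holds again
since $x\le y$.

Now \eqref{regroup} and $x<y/4$ give
$$\frac{59}{84}\,y\le\frac{20}{21}\,y-x\le\sqrt{\tfrac32x(x+y)}
\le\sqrt{\frac{15}{32}}\;y.$$
This is impossible, because $59/84>0.7>\sqrt{15/32}$. The first assertion is
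proved. It implies $\gamma_la_l\le4(1-a_l)$, which is the second.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{near}
Let $k>1$, and let $g,\psi\in H_k$ be unit vectors with
$n_2(g)\le n_2(\psi)$ and $N_2=N_2(g,\psi)>17/25$. Then $n_2(g)\ge N_2$, and
$\eps=\eps(\psi)$ satisfies
$$\eps<\frac12,\qquad c\,\eps(1-\eps)\le\frac{1-\sqrt{2N_2-1}}2.$$
\end{prop}

\begin{proof}
By Lemma~\ref{tensor}(a) there are indices $l$ and $l'$ with
$\gamma_la_l(g)>17/25$ and $\gamma_{l'}a_{l'}(\psi)>17/25$. If $l\ne l'$,
then $N_2\le a_l(\psi)+\sum_{i\ne l}a_i(g)<16/25$. So $l=l'$. With
$a=a_l(g)$, $a'=a_l(\psi)$ and $\gamma=\gamma_l$, we have
\begin{equation}\label{twoterm}
N_2\le\gamma aa'+(1-a)(1-a').
\end{equation}
Suppose $l>0$. Then $l\ge2$, and $\gamma>17/25$ forces $k\ge2$. The right
side of \eqref{twoterm} increases in $a$ and $a'$ as long as both exceed
$1/(1+\gamma)$, which is the case here. By Lemma~\ref{anti},
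$$N_2\le\frac{16\gamma+\gamma^2}{(4+\gamma)^2}\le\frac{17}{25},$$
since the middle expression increases for $0<\gamma\le1$. This contradiction
shows that $l=0$.

Thus $1/2<a=n_2(g)\le a'=n_2(\psi)$. Now \eqref{twoterm} gives $N_2\le a$
and
$$2N_2-1\le(2a-1)(2a'-1)\le(2a'-1)^2.$$
Hence $1-n_2(\psi)\le(1-\sqrt{2N_2-1})/2<1/5$. The bounds on $\eps$ follow
from Lemmas~\ref{moments}(c) and~\ref{stab}.
\end{proof}

\section{Lieb's inequality on $A^2_\alpha$}

In this section $T$ and $\eps$ always refer to the window $\psi$. We begin
by separating the contribution of the kernel nearest to $\psi$. The tool is
the Hardy--Stein identity, which has been used for contractive inequalities
between Hardy and Bergman spaces, for instance in \cite{BOSZ}.

\begin{lem}\label{HS}
Let $g,\psi\in H_k$ be unit vectors, with $\psi$ centered and $\eps>0$. For
$q\ge1$ define $\rho_q$ by
$$N_q(g,\psi)=T^qn_q(g)+q\eps\rho_q.$$
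Then $\rho_1=1$, the function $\rho_q/(q(kq-1))$ is non-negative and
logarithmically convex on $[1,\infty)$, and
\begin{equation}\label{deficit}
\frac{1-N_q(g,\psi)}{q\eps}
=\frac1\eps\int_T^1t^{q-1}\,dt+\frac{T^q(1-n_q(g))}{q\eps}-\rho_q.
\end{equation}
\end{lem}

\begin{proof}
The value of $\rho_1$ and \eqref{deficit} follow from the definition. Write
$\psi=\sum\psi_je_j$ and
$$\Phi_z(w)=\sum_{j=0}^\infty\psi_j\langle U_ze_j,g\rangle\,w^j.$$
The series converges absolutely for $|w|\le1$, and
$$\Phi_z(e^{i\theta})=\langle U_z\psi_\theta,g\rangle,\qquad
|\Phi_z(0)|^2=T|g(z)|^2(1-|z|^2)^k.$$
The Hardy--Stein identity, which is Green's formula for $|\Phi_z|^{2q}$,
states that
$$\int_0^{2\pi}|\Phi_z(e^{i\theta})|^{2q}\frac{d\theta}{2\pi}
=|\Phi_z(0)|^{2q}+q^2\ind|\Phi_z(w)|^{2q-2}|\Phi_z'(w)|^2
\log\frac1{|w|^2}\,\frac{dA(w)}\pi.$$
Integrating in $z$, we find
$$\frac{\eps\rho_q}{q(kq-1)}=\ind\ind|\Phi_z(w)|^{2q-2}|\Phi_z'(w)|^2
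\log\frac1{|w|^2}\,\frac{dA(w)}\pi\,d\lambda(z).$$
By H\"older's inequality this is logarithmically convex in $q$.
\end{proof}

\begin{lem}\label{rho}
In the setting of Lemma~\ref{HS} the following hold.
\begin{enumerate}
\item[(a)] If $n_2(g)\ge1/2$, then $\rho_2\le\frac12(1+(1-c)T)\le\frac23$.
\item[(b)] If $n_2(g)\ge7/9$, then $\rho_3\le\frac23$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d=1-n_2(\psi)$ and $d'=1-n_2(g)\le1/2$. By Lemma~\ref{tensor}(b),
$$2\eps\rho_2\le(1-d')(1-T^2-d)+d'd.$$
The right side is non-increasing in $d$, and $d\ge cT\eps$ by
Lemma~\ref{stab}. Hence
$$2\rho_2\le(1-d')(1+(1-c)T)+d'cT\le1+(1-c)T.$$
Since $c>2/3$, this proves (a).

For (b), let $b=n_3(\psi)-T^3$ and $\delta=1-n_3(g)$. By
Lemmas~\ref{moments}(c) and~\ref{stab},
$$0\le b\le\tfrac32\eps\,(1+(1-c)T)\le2\eps.$$
By Lemma~\ref{moments}(b), $\delta\le3d'\le2/3$. Since
$1-n_3(\psi)\le3\eps-b$, Lemma~\ref{tensor}(b) gives
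$$3\eps\rho_3\le(1-\delta)b+\delta(3\eps-b).$$
The right side is affine in $b$, and it is at most $2\eps$ at $b=0$ and at
$b=2\eps$.
\end{proof}

We first treat $q=1+\tau$ with $0<\tau<1$. Put
$$v=\frac k{k-1},\qquad
\kappa=\frac{\log(1+v\tau)}\tau-\log(1+v),\qquad\text{so that}\quad
e^{\tau\kappa}=\frac{kq-1}{(k-1)^{1-\tau}(2k-1)^\tau}.$$
The number $\kappa$ increases with $v$ and decreases with $\tau$. In
particular,
\begin{equation}\label{kappa}
\kappa\le v-\log(1+v).
\end{equation}
H\"older's inequality and Lemma~\ref{HS} give, respectively,
\begin{equation}\label{interp}
N_q\le(e^\kappa N_2)^\tau,\qquad
\rho_q\le(1+\tau)\big(e^\kappa\rho_2/2\big)^\tau.
\end{equation}

\begin{prop}\label{low}
The assertion $P(k,q)$ holds in each of the following cases:
$${\rm(a)}\ \ k\ge8\text{ and }1<q<2;\qquad
{\rm(b)}\ \ k\ge2\text{ and }3/2\le q<2.$$
Moreover, if $k\ge8$ and the unit vectors $g,\psi$ are not both kernels, then
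\begin{equation}\label{slope}
\liminf_{q\to1^+}\frac{1-N_q(g,\psi)}{q-1}>0.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $n_2(g)\le n_2(\psi)$ and that $\psi$ is centered. If
$\eps=0$, then $N_q=n_q(g)$, and all assertions follow from
Lemma~\ref{moments}(a) and (b). So let $\eps>0$. We use the following
constants.
$$\begin{array}{c|ccc}
&\kappa_0&c_0&T_0\\ \hline
\text{case (a)}&0.381&16/17&0.69\\
\text{case (b)}&\log(4/3)&4/5&0.75
\end{array}$$
In both cases $c\ge c_0$. We also have $\kappa\le\kappa_0$. In case (a) this
follows from \eqref{kappa} and $\frac87-\log\frac{15}7<0.381$. In case (b),
$\kappa_0$ is the value of $\kappa$ at $v=2$, $\tau=1/2$.

Suppose first that $N_2<e^{-\kappa_0}$. Then \eqref{interp} gives
$N_q\le(e^{\kappa_0}N_2)^\tau<1$, and in case (a) it also gives
\eqref{slope}.

Suppose now that $N_2\ge e^{-\kappa_0}$. Since $e^{-0.381}>0.683$,
Proposition~\ref{near} applies in both cases. It gives $\eps<1/2$ and
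$$\eps(1-\eps)\le\frac{17}{16}\cdot\frac15<0.31\cdot0.69
\qquad\text{or}\qquad
\eps(1-\eps)\le\frac54\cdot\frac{1-2^{-1/2}}2<0.25\cdot0.75$$
in cases (a) and (b), respectively. Thus $T\ge T_0$. Put
$$x=\tfrac14e^{\kappa_0}\big(1+(1-c)T\big),$$
and note that $x<1/2<T$.

We estimate the three terms in \eqref{deficit}. By Jensen's inequality,
$$\frac1\eps\int_T^1t^\tau\,dt\ge e^{\tau j(T)}
\ge x^\tau\big(1+\tau(j(T)-\log x)\big),\qquad
j(T)=\frac1{1-T}\int_T^1\log t\,dt.$$
By Lemma~\ref{moments}(b), the assumption $n_2(g)\le n_2(\psi)$, and
Lemma~\ref{stab},
$$\frac{T^q(1-n_q(g))}{q\eps}\ge\frac{\tau T^q(1-n_2(g))}{2\eps}
\ge\tau T^\tau\,\frac{cT^2}2\ge\tau x^\tau\,\frac{cT^2}2.$$
By \eqref{interp} and Lemma~\ref{rho}(a), $\rho_q\le(1+\tau)x^\tau$. Since
$\log x\le\kappa_0-\log4+(1-c)T$, these estimates give
\begin{equation}\label{final}
\frac{1-N_q}{q\eps}\ge\tau x^\tau
\Big[j(T)+\frac{cT^2}2-(1-c)T+\log4-1-\kappa_0\Big].
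\end{equation}
The bracket increases with $c$. It also increases with $T$, because $j$ is
increasing and $cT\ge1-c$. So it is at least its value at $(c_0,T_0)$. Using
$j(T)=-1-T\log T/(1-T)$, we find that this value exceeds
\begin{align*}
-0.1741+0.2240-0.0406+0.3862-0.3810&>0.01&&\text{in case (a)},\\
-0.1370+0.2250-0.1500+0.3862-0.2877&>0.01&&\text{in case (b)}.
\end{align*}
Hence $N_q<1$. In case (a) the number $x$ does not depend on $q$, so
\eqref{final} also gives \eqref{slope}.
\end{proof}

\begin{prop}\label{mid}
The assertion $P(k,q)$ holds for all $k>1$ and $2\le q<3$.
\end{prop}

\begin{proof}
As before we may assume that $n_2(g)\le n_2(\psi)$, that $\psi$ is centered,
and that $\eps>0$. Write $q=2+\tau$ and
$$D=\frac{3k-1}{2k-1}\in(1,2),\qquad
\Lambda(t)=\frac{1+\tau(t-1)}{t^\tau}.$$
The function $\Lambda$ is non-decreasing for $t\ge1$, and
$\Lambda(2)=(1+\tau)2^{-\tau}$ satisfies
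$$\Lambda(2)\le\frac2{e\log2}<1.07,\qquad
\Lambda(2)=2^{1-\tau}\Big(1-\frac{1-\tau}2\Big)
\le\Big(\frac2{\sqrt e}\Big)^{1-\tau}.$$
By H\"older's inequality and Lemma~\ref{tensor}(b),
$$N_q\le\Lambda(D)N_2^{1-\tau}N_3^\tau\le(2N_2/\sqrt e)^{1-\tau}.$$
So we may assume that $N_2\ge\sqrt e/2>0.82$. Then Proposition~\ref{near}
gives $n_2(g)>7/9$, $\eps<1/2$ and $\eps(1-\eps)<0.15$. Hence $T>0.8$. By
Lemmas~\ref{HS} and~\ref{rho},
$$\rho_q\le\Lambda(D)\Lambda(3/2)\,\rho_2^{1-\tau}\rho_3^\tau
\le\tfrac23(1.07)^2<0.77.$$
On the other hand,
$$\frac1\eps\int_T^1t^{q-1}\,dt\ge\frac1\eps\int_T^1t^2\,dt
\ge\Big(\frac{1+T}2\Big)^2>0.81.$$
It follows from \eqref{deficit} that $N_q<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Let $k>1$. Proposition~\ref{mid} gives $P(k,q)$ for $2\le q<3$. For
$3\le q<4$ it follows from Lemma~\ref{tensor}(c) and
Proposition~\ref{low}(b), because $2k+2l\ge2$. Repeated use of
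Lemma~\ref{tensor}(c) now gives $P(k,q)$ for all $k>1$ and $q\ge2$. This is
case (c) of the theorem. Cases (a) and (b) follow from case (c) and
Proposition~\ref{low}.
\end{proof}

\section{Norms of localization operators and entropy}

Symbols that do not depend on $\theta$ lead to monomial windows. For these
windows we can go beyond the range of Theorem~\ref{thma}.

\begin{lem}\label{mono}
Let $k\ge2$, $q>1$ and $n\ge1$. Then $N_q(g,e_n)<1$ for every unit vector
$g\in H_k$.
\end{lem}

\begin{proof}
By Theorem~\ref{thma} we may assume that $2\le k\le8$ and $1<q<2$. Put
$t=1/(k-1)\in[1/7,1]$. In view of \eqref{kappa}, the first inequality in
\eqref{interp}, and Lemma~\ref{tensor}(a), it is enough to prove
\begin{equation}\label{goal}
\max_l\gamma_l\,a_l(e_n)<(2+t)e^{-1-t}.
\end{equation}
By \eqref{square}, $a_0(e_n)=p_{2n}(n)$. This decreases with $n$, since
$$\frac{p_{2n+2}(n+1)}{p_{2n}(n)}
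=\frac{2n+1}{2n+2}\cdot\frac{2k+2n}{2k+2n+1}.$$
Hence $a_0(e_n)\le p_2(1)=k/(2k+1)=(1+t)/(2+3t)$. For $l\ge2$,
Lemma~\ref{anti} gives
$$\gamma_l\,a_l(e_n)\le\frac{4\gamma_2}{4+\gamma_2}=\frac{4(2+t)}{10+21t}.$$
So \eqref{goal} follows from the two inequalities
$$e^{1+t}<3t+5-\frac1{1+t},\qquad4e^{1+t}<10+21t.$$
In each of them the left side is convex and the right side is concave. Both
hold at $t=1/7$ and at $t=1$, because $e^{8/7}<3.14$ and $e^2<7.39$. So they
hold on $[1/7,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Let $q=s'$ and $C=(k-1)(kq-1)^{-1/q}$. We may assume that $f\ne0$. For unit
vectors $g$ and $h$, H\"older's inequality gives
\begin{equation}\label{holder}
|\langle\mathbf L_f^{\phi,\psi,\alpha}g,h\rangle|
\le C\,\|f\|_s\,\big(N_q(g,\phi)\,N_q(h,\psi)\big)^{1/(2q)}.
\end{equation}
We always have $N_q\le(kq-1)/(k-1)$. Thus $\mathbf L_f^{\phi,\psi,\alpha}$
is a norm limit of localization operators with integrable symbols, and these
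are of trace class. It is therefore compact, and its norm equals the left
side of \eqref{holder} for some $g$ and $h$.

In cases (a), (b) and (c), Theorem~\ref{thma} applies with $p=2q$. It gives
\eqref{norm}, and it shows that equality forces $\phi$ and $\psi$ to be
kernels.

In case (d), write $\phi=\sum\phi_ne_n$ and $\psi=\sum\psi_ne_n$.
Integration in $\theta$ gives
$$\mathbf L_f^{\phi,\psi,\alpha}
=\sum_{n=0}^\infty\overline{\phi_n}\,\psi_n\,
\mathbf L_f^{e_n,e_n,\alpha}.$$
By \eqref{holder} and Lemmas~\ref{moments}(a) and~\ref{mono}, we have
$\|\mathbf L_f^{e_n,e_n,\alpha}\|\le C\|f\|_s$, with strict inequality for
$n\ge1$. Since $\sum|\phi_n\psi_n|\le1$, we obtain \eqref{norm}, and
equality forces $\phi$ and $\psi$ to be constant.

Finally, for $g=h=\phi=\psi=1$ and $f=(1-|z|^2)^{k(q-1)}$, both sides of
\eqref{holder} equal $(k-1)/(kq-1)$. So equality holds in \eqref{norm} for
this choice.
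\end{proof}

We finish with the entropy inequality.

\begin{proof}[Proof of Corollary~\ref{corc}]
Let $w=|\langle g,U_z\psi_\theta\rangle|^2$, so that $0\le w\le1$. As $q$
decreases to $1$, the function $(w-w^q)/(q-1)$ increases to $-w\log w$.
Since $N_1=1$, monotone convergence gives
$$\lim_{q\to1^+}\frac{1-N_q(g,\psi)}{q-1}
=-(k-1)\ing w\log w\,dH-\frac k{k-1},$$
where both sides may be $+\infty$. The left side is $0$ if $g$ and $\psi$
are kernels. Otherwise it is positive by \eqref{slope}.
\end{proof}

\end{document}
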